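\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\Pat}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\title{Homomesic permutation patterns for the Lehmer code rotation: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
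Elder, Lafreni\`ere, McNicholas, Striker and Welch found eleven pattern statistics that are homomesic under the Lehmer code rotation, and asked for a characterization of the homomesic patterns. We give one for arbitrary finite linear combinations of classical and vincular patterns. A set of classical patterns of one length is homomesic exactly when it is defined by a condition on one entry of the Lehmer code. For classical patterns of mixed lengths we find a basis of the homomesic combinations. For vincular patterns we prove that every homomesic combination is built from boundedly many windows of the Lehmer code, and that homomesy for all $n$ reduces to a finite test.
\end{abstract}

\maketitle

\section{Introduction}

A bijection of a finite set splits the set into orbits, and a statistic is \emph{homomesic} when all the orbits give it the same average \cite{PR}. Many instances of this phenomenon are known in dynamical algebraic combinatorics. It is usually harder to show that a list of instances is complete. This paper treats that question for permutation patterns and the \emph{Lehmer code rotation}, the map that cyclically increases every entry of the Lehmer code $L(\sigma)$ by one.

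A small example shows both kinds of behavior. The rotation has two orbits on $S_4$, each of size $12$, and they are distinguished by the parity of $L(\sigma)_1+L(\sigma)_3$. The pattern $123$ occurs $9$ times in one orbit and $7$ times in the other. The patterns $132$, $231$ and $321$ together occur $24$ times in each. These three are the patterns of length three whose second Lehmer code entry is $1$.

Elder, Lafreni\`ere, McNicholas, Striker and Welch proved that $45$ statistics from the FindStat database are homomesic under this map \cite[Theorem 4.7]{ELMSW}. Eleven of them are listed as pattern statistics, and \cite[Problem 4.36]{ELMSW} asks which patterns are homomesic. Several of the eleven are sums of patterns, so we answer the question for linear combinations. Unless we say otherwise, homomesic means homomesic on $S_n$ for every $n$.

For \textbf{classical patterns of one length} $k$, a combination is homomesic if and only if the coefficient of $\pi$ has the form $\alpha_1(L(\pi)_1)+\dots+\alpha_k(L(\pi)_k)$. In particular, the homomesic sets of patterns are the sets $\{\pi\in S_k: L(\pi)_i\in A\}$.

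For \textbf{classical patterns of mixed lengths} there are further homomesies, beginning at length five. We give a basis for all of them. For lengths at most $k=0,1,2,\dots$, the dimensions are $1,2,4,8,15,27,48,85,\dots$.

For \textbf{vincular patterns}, every homomesic combination belongs to an explicit family that we call code statistics. A code statistic is homomesic if and only if finitely many explicit identities hold, so homomesy is decidable. In this generality our answer is a structure theorem and a finite test, and we do not give a closed-form basis.

The main results are Theorems \ref{thm:code}, \ref{thm:basis}, \ref{thm:onelength} and \ref{thm:test}. Section \ref{sec:method} outlines the method, and Section \ref{sec:background} gives background and earlier work. Section \ref{sec:code} proves the structure theorem. Section \ref{sec:classical} applies it to classical patterns. Section \ref{sec:test} gives the finite test and lists the homomesic single vincular patterns.

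\section{Summary of methods}\label{sec:method}

The Lehmer code identifies $S_n$ with $\prod_{m\le n}\Z/m$, and the rotation becomes a translation. Homomesy then says that the Fourier coefficient with frequencies $a_1,\dots,a_s$ in the factors $\Z/m_1,\dots,\Z/m_s$ vanishes whenever $\sum a_i/m_i$ is an integer.

Fix the frequencies and let $m_i\approx t_iN$ with $N$ large. For patterns with $k$ blocks, we show that the rescaled coefficient tends to a polynomial of degree $k$ in the $t_i$, however large $s$ is. The hypersurface $\sum a_i/t_i=0$ has degree $s-1$. For large $s$, homomesy therefore forces the polynomial to vanish identically.

The coefficients of the polynomial are given by products of vector fields on $[0,1]$. Commutators pass the vanishing from long products to short ones, and this determines the leading part of the statistic. We subtract a code statistic with the same leading part and use induction on $k$. No proof relies on a computer.

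\section{Background}\label{sec:background}

\subsection{Permutations and patterns}
The Lehmer code of $\sigma\in S_n$ has entries $L(\sigma)_i=\#\{j>i:\sigma_j<\sigma_i\}$. We read permutations from right to left, and say that $\sigma_{n+1-m}$ appears at \textbf{time} $m$. Then
\[
x_m=L(\sigma)_{n+1-m}\in\{0,\dots,m-1\}
\]
counts the earlier entries that are smaller than the entry at time $m$. The rotation is $x_m\mapsto x_m+1 \bmod m$.

We model a uniform permutation by placing independent uniform variables $Z_1,Z_2,\ldots\in[0,1]$ at times $1,2,\dots$. The $x_m$ are then independent and uniform. The \textbf{rank} of an entry at time $m$ is the number of smaller entries among $Z_1,\dots,Z_m$.

\begin{definition}
A \textbf{vincular pattern} \cite{BS} is a permutation cut into blocks by dashes. In an occurrence, each block occupies adjacent positions. We allow the outer blocks to be \textbf{anchored} at the ends of the permutation, and call the remaining blocks \textbf{free}. A pattern is \textbf{classical} if all its blocks are free single letters. We identify a pattern with the statistic counting its occurrences, and the empty pattern with the constant $1$.

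Let $\V_{-1}$ be the space of complex statistics that vanish for all large $n$. It is spanned by the one-block patterns anchored at both ends. Let $\V_k$ be spanned by $\V_{-1}$ and the patterns with at most $k$ free blocks, and let $\V=\bigcup_k\V_k$. Let $\Pat_k$ be the span of the classical patterns of length at most $k$.
\end{definition}

A \textbf{chamber} of $[0,1]^j$ is a region where the coordinates have a fixed relative order. A function is \textbf{piecewise} constant, polynomial or smooth if it has that property on each chamber, up to the boundary. Derivatives are taken chamber by chamber.

\subsection{Homomesy}
A \textbf{character} of $S_n$ will mean a function $\prod_m\zeta_m^{x_m}$ with $\zeta_m^m=1$, and we denote it by $\zeta$. Its \textbf{support} is $\{m:\zeta_m\ne1\}$. It is \textbf{resonant} if its support is nonempty and $\prod_m\zeta_m=1$. We write $\hat f(\zeta)=\E[f\prod_m\zeta_m^{x_m}]$. The following lemma is standard.

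\begin{lem}\label{lem:fourier}
A statistic $f$ is homomesic on $S_n$ if and only if $\hat f(\zeta)=0$ for every resonant character $\zeta$ of $S_n$.
\end{lem}

\begin{proof}
The characters form an orthonormal basis, and the rotation multiplies $\zeta$ by $\prod_m\zeta_m$. Averaging over orbits thus keeps the constant and resonant components of $f$ and removes the others. The resonant characters are closed under conjugation.
\end{proof}

\subsection{Prior work}
The closest work is \cite{ELMSW}. Its homomesies for the rotation come from the joint distribution of at most three nearby code entries along an orbit. It also reports that certain short patterns and pairs of patterns are not homomesic. We know of no later progress on its problem. Other maps on permutations are treated by La Croix and Roby \cite{LR}, Dowling and Lafreni\`ere \cite{DL}, and Mao \cite{Mao}.

Several of our tools are known. The linear-algebraic view of homomesy is developed in \cite{PR,Propp}. Independent uniform variables are used to study pattern counts in \cite{JNZ,EZ}. Cavey, Dennin and Tenner \cite{CDT} show, as part of a more general result, that summing a polynomial in the code entries $L(\sigma)_i$ over $i$ gives a finite combination of classical patterns. Lemma \ref{lem:algebra}(i) is a variant of standard decompositions of the tensor algebra \cite{Reu}. The polynomials $\beta_s$ of Section \ref{sec:classical} are, up to conventions, Malozemov's discrete periodic Bernoulli functions; see \cite{Bes}. We prove what we need of these tools.

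\section{Vincular patterns and code statistics}\label{sec:code}

We first define code statistics and state the structure theorem. Subsections \ref{sub:limit} and \ref{sub:leading} compute the leading Fourier coefficients of a pattern statistic. Subsection \ref{sub:resonance} uses resonance, and Subsection \ref{sub:recover} recovers the statistic.

\begin{definition}
A \textbf{window} of width $u\ge0$ is an interval of times $W=\{m+1,\dots,m+u\}$. A \textbf{window function} of degree $c$ has the form
\[
\phi(W)=\sum_{q_1<\dots<q_c\le m}\kappa(Z_{q_1},\dots,Z_{q_c};Z_{m+1},\dots,Z_{m+u}),
\]
where $\kappa$ is piecewise constant and symmetric in its first $c$ variables. A \textbf{code statistic} is a linear combination of elements of $\V_{-1}$ and of sums
\begin{equation}\label{eq:code}
\sum_{W_0<W_1<\dots<W_{r+1}}\phi_0(W_0)\phi_1(W_1)\cdots\phi_{r+1}(W_{r+1}).
\end{equation}
Here the windows are disjoint and have prescribed widths, $W_0$ starts at time $1$, and $W_{r+1}$ ends at time $n$. Only these two outer windows may be empty. The \textbf{weight} of the sum is $r+\sum_i\deg\phi_i$.
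\end{definition}

Let $g_l$ count the entries before $W$ that exceed exactly $l$ entries of $W$. The window functions of degree $c$ are spanned by
\begin{equation}\label{eq:window}
1[W\text{ has relative order }\pi]\prod_{l=0}^u\binom{g_l}{c_l},\qquad \textstyle\sum_l c_l=c.
\end{equation}
They depend only on $m$ and on the $x_i$ with $i\in W$, since these determine the ranks of the entries of $W$ at time $m+u$. A sum of weight $k$ lies in $\V_k$, as one sees by sorting the times $q_i$ and the windows. Coincidences among them give terms in $\V_{k-1}$.

\begin{example}
The statistic $(14\text{-}2\text{-}3)+(14\text{-}3\text{-}2)$ is the sum of $\binom{g_1}{2}$ over the windows of width two that form an ascent of $\sigma$. Each of the eleven pattern statistics in \cite[Theorem 4.7]{ELMSW} likewise uses one window of width at most two. All such statistics are homomesic, because no resonant character is supported on two consecutive times.
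\end{example}

\begin{thm}\label{thm:code}
For $f\in\V$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is a code statistic.
\item[(b)] There is a $d$ such that, on every $S_n$, $f$ is a sum of functions of at most $d$ code entries each.
\item[(c)] There is a $d$ such that $\hat f(\zeta)=0$ for every $n$ and every resonant $\zeta$ whose support has more than $d$ elements.
\end{enumerate}
In particular, if $f$ is homomesic for all large $n$, then it is a code statistic. If $f\in\Pat_k$ satisfies these conditions, then it is a combination of sums \eqref{eq:code} of weight at most $k$ whose outer windows are empty and whose other windows have width one.
\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from the independence of the $x_m$. The rest of this section proves (c)$\Rightarrow$(a) and the last assertion.

\subsection{A limit formula}\label{sub:limit}
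Put $e_a(z)=e^{2\pi\ii az}$ for $a\in\Z$, and $v_a=(e_a-1)/(2\pi\ii a)$ for $a\neq0$. On piecewise smooth functions of $z_1,\dots,z_j$, define
\[
A_aH=\int_0^1H\,e_a(z_j)\,dz_j,\qquad D[v]H=\sum_{l=1}^jv(z_l)\,\partial_lH,\qquad D_a=D[v_a].
\]
Since $v_a(0)=v_a(1)=0$, the vector field $D_a$ is tangent to every wall of every chamber. Hence $\int\omega\,D_aH=\int(\delta_a\omega)H$, where $\delta_a\omega=-\sum_l\partial_l(v_a(z_l)\omega)$. The operator $\delta_a$ is a derivation for the tensor product, and in one variable $\delta_a1=-e_a$.

\begin{lem}\label{lem:limit}
Let $m_1<\dots<m_s$ depend on $N\to\infty$, with each $m_i/N$ tending to a positive limit. Declare some of these times marked, and fix integers $a_i$, nonzero at the unmarked times. Put
\[
(\psi_i,O_i)=\begin{cases}\big(e_{a_i}(x_{m_i}/m_i),\ A_{a_i}\big)&\text{if $m_i$ is marked},\\
\big(m_i\,e_{a_i}(x_{m_i}/m_i),\ D_{a_i}\big)&\text{otherwise.}\end{cases}
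\]
Let $h$ be a piecewise constant function of the marked entries.
\begin{enumerate}
\item[(i)] $\E[h\,\psi_1\cdots\psi_s]\to O_1\cdots O_sh$.
\item[(ii)] For one index $i$, replace $e_{a_i}(x_{m_i}/m_i)$ by $m_i(1-\lambda)\lambda^{x_{m_i}}$, where $\lambda\ne1$ is fixed and $\lambda^{m_i}=1$. Then the expectation tends to $\lim_{a_i\to\infty}(-2\pi\ii a_i)\,O_1\cdots O_sh$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $j$ marked entries have appeared by time $m$, with ranks $y_1<\dots<y_j$. Their state consists of their relative order and the vector $g=(g_0,\dots,g_j)$, where $g_l$ counts the other entries so far that exceed exactly $l$ of them. Put $M=\sum_lg_l=m-j$. The state is uniformly distributed, and it evolves through the independent variables $x_{m+1},x_{m+2},\dots$. Let $\rho_m$ and $H_m$ be the conditional expectations of $\prod_{m_i\le m}\psi_i$ and $h\prod_{m_i>m}\psi_i$ given the state. The expectation we want equals $\E[\rho_mH_m]$ for every $m$.

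Fix the relative order. With unit vectors $\mathbf e_l$, set
\[
T_lH(g)=H(g+\mathbf e_l),\qquad T_l^*H(g)=g_lH(g-\mathbf e_l),\qquad\nabla_l=T_{l-1}-T_l.
\]
Say that $H$ \emph{converges smoothly} to a smooth function $\bar H$ if $M^{|\alpha|}\nabla^\alpha H(g)-\partial^\alpha\bar H(z)\to0$ uniformly for each multi-index $\alpha$, where $z_l=(g_0+\dots+g_{l-1})/M$. Products, $T_l$ and $M\nabla_l$ preserve smooth convergence. So does $T_l^*/M$, because $T_iT_l^*-T_l^*T_i=1[i=l]$. So does averaging over the rank of one marked entry. Indeed, this average is a Riemann sum, and its differences are Riemann sums of differences plus boundary terms.

We show that $\rho_m$ and $H_m$ converge smoothly at the times $m_i-1$ and $m_i$. We move forward from $\rho=1$ and backward from $H=h$. There are three kinds of steps.

\emph{A marked time $m=m_i$.} Write $a=a_i$. Then $\rho_m$ is $e_a(x_m/m)$ times the value of $\rho_{m-1}$ at the vector obtained by merging two adjacent gaps. Also $H_{m-1}$ is the average of $e_a(x_m/m)H_m$ over $x_m$. Both steps preserve smooth convergence, and the second applies $A_a$ to the limit.

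\emph{An unmarked time $m=m_i$.} The rank $y_l$ increases exactly when $x_m\le y_l$. Since $\sum_{x<m}e_a(x/m)=0$, summation by parts gives
\[
H_{m-1}=\sum_{l=1}^j\Big(\sum_{x\le y_l}e_a(x/m)\Big)\nabla_lH_m.
\]
This applies $D_a$ to the limit. In the forward direction, $\rho_m=\frac mM\sum_l\gamma_lT_l^*\rho_{m-1}$, where $\gamma_l$ is the mean of $e_a(x/m)$ over the ranks in the $l$-th gap. With $y_0=-1$, we have
\[
\gamma_l=\frac{2\pi\ii a/m}{e_a(1/m)-1}\int_0^1e_a\Big(\frac{y_l+1+tg_l}{m}\Big)dt,
\]
which we also use when $g_l=0$. It converges smoothly, and so does $\sum_lg_l\gamma_l=-\sum_{l\ge1}e_a(y_l/m)$. The identity
\[
M\sum_l\gamma_lT_l^*=\sum_{p<l}(\gamma_l-\gamma_p)T_p^*T_l^*(T_p-T_l)+\Big(\sum_pg_p\gamma_p\Big)\sum_lT_l^*
\]
now shows that $\rho_m$ converges smoothly.

\emph{The times between $m_i$ and $m_{i+1}$.} Here $\rho_m=M^{-1}\sum_lT_l^*\rho_{m-1}$ and $H_{m-1}=m^{-1}UH_m$, where $U=\sum_l(g_l+1)T_l$. Each $\nabla_l$ commutes with $\sum_pT_p^*$, and $\nabla_lU=(U+T_{l-1}+T_l)\nabla_l$. In the maximum norm it follows that
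\[
\|\nabla^\alpha\rho_m\|\le\|\nabla^\alpha\rho_{m-1}\|,\qquad\|\nabla^\alpha H_{m-1}\|\le(1+|\alpha|/m)\|\nabla^\alpha H_m\|.
\]
Over the whole stretch, the rescaled differences thus grow by a bounded factor. In terms of falling and rising factorials, the two recursions have the exact solutions
\[
\prod_lg_l^{\underline{c_l}}\Big/M^{\underline{|c|}}\qquad\text{and}\qquad\prod_l(g_l+1)^{\overline{c_l}}\Big/(m+1)^{\overline{|c|}},
\]
respectively. These converge smoothly to the monomials in the gap lengths. Polynomials are dense in $C^K$ for each $K$, so the stretch preserves both smooth convergence and the limit. This proves (i).

For (ii), let $m=m_i$ and $F(x)=\E[\rho_{m-1}H_m\mid x_m=x]$, multiplied by $m$ if this time is unmarked. Put $\Delta F(x)=F(x+1)-F(x)$. We claim that $m\Delta F(x)-\Phi(x/m)\to0$ uniformly, for a continuous function $\Phi$. In the marked case $F$ converges smoothly, by averaging over the other ranks. In the unmarked case the claim follows in the same way from
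\[
\Delta F(x)=-\frac m{m-1}\sum_l\E[\rho_{m-1}\nabla_lH_m\mid y_l=x].
\]
For $\mu^m=1$ and $\mu\ne1$, summation by parts gives
\[
m(1-\mu)\cdot\frac1m\sum_{x<m}\mu^xF(x)=\sum_{x<m-1}(\mu^{x+1}-1)\Delta F(x).
\]
For $\mu=\lambda$ the right side tends to $-\int\Phi$. For $\mu=e_a(1/m)$ it tends to $\int(e_a-1)\Phi$, while $m(1-\mu)\to-2\pi\ii a$. Letting $a\to\infty$ proves (ii).
\end{proof}

\subsection{Leading Fourier coefficients}\label{sub:leading}
Fix $k\ge0$ and $f\in\V_k$. Let $w\ge1$ bound the block lengths in the terms of $f$ that have $k$ free blocks. Extend each free block to width $w$, and add the first $w$ and last $w$ times. This loses only occurrences in which two blocks, or a block and an end, are at bounded distance. Filling in the letters between them shows that the lost occurrences are counted by an element of $\V_{k-1}$. Hence
\[
f\equiv f_h:=\sum_{W_0<\dots<W_{k+1}}h(Z_{W_0},\dots,Z_{W_{k+1}})\pmod{\V_{k-1}}
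\]
for a piecewise constant \textbf{kernel} $h$. The inner windows have width $w$, and the outer ones have width $w'=w$. For $f\in\Pat_k$ we instead take $w=1$ and $w'=0$, and work modulo $\Pat_{k-1}$, with $\Pat_{-1}=0$.

A \textbf{cluster} of width $u$, where $1\le u\le w$, is a vector $\xi\in\Z^u$ with $\xi_1\xi_u\ne0$. Let $\sF_u$ be the span of the functions $e_\xi=e_{\xi_1}\otimes\dots\otimes e_{\xi_u}$ for such $\xi$. Then $\sF=\C1\oplus\sF_1$ is the space of trigonometric polynomials. Define linear maps $\theta$ from $\sF$ and from each $\sF_u$ into $\sF^{\otimes w}$ by
\[
\theta1=\one:=1^{\otimes w},\qquad\theta e_\xi=\sum_{i=0}^{w-u}1^{\otimes i}\otimes e_\xi\otimes1^{\otimes(w-u-i)}.
\]
Let $\sG=\C\one\oplus\theta\sF_1\oplus\dots\oplus\theta\sF_w$. Comparing Fourier coefficients shows that $\sG$ consists of the elements of $\sF^{\otimes w}$ whose marginals on the first $w-1$ and last $w-1$ variables agree. It is stable under each $\delta_a$, and $\delta_a\one=-\theta e_a$.

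Let $\sT$ be the tensor algebra of $\sG$, with $\ad_pq=pq-qp$. Let $\sA$ be spanned by the products of a piecewise constant function and a symmetric trigonometric polynomial in $w'$ variables. It is dense in $L^2([0,1]^{w'})$. Define
\[
\Lambda(\omega)=\int h\,\omega\qquad\text{for }\omega\in\sA\otimes\sG^{\otimes k}\otimes\sF^{\otimes w'},
\]
and let $\Lambda$ vanish in the other degrees of $\sT$.

\begin{definition}
A \textbf{word} consists of a character $\chi$ of $S_{w'}$, a sequence of letters, and a pair $(c,\eta)$ with $c\ge0$ and $\eta\in\Z^{w'}$. The letters are $D_a$, for $a\ne0$, and $B_j(\xi)$, for $j\ge1$ and a cluster $\xi$ of width $u$ with $(j,u)\ne(1,1)$. Start from $\omega=\chi\in\sA$ and read the letters from left to right. The letter $D_a$ replaces $\omega$ by $\delta_a\omega$, and $B_j(\xi)$ replaces it by $\omega\cdot\ad_\one^{j-1}\theta e_\xi$. The \textbf{value} of the word is $\Lambda(\omega\one^c\otimes e_\eta)$.
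\end{definition}

We say that a character has \textbf{frequency} $a$ at time $m$ if $\zeta_m=e_a(1/m)$.

\begin{prop}\label{prop:Q}
Fix $\chi$, $\eta$ and clusters $\xi^1,\dots,\xi^s$. Let $m_i/N\to t_i$ and $n/N\to t_{s+1}$, where $0<t_1<\dots<t_{s+1}$. Let $\zeta$ agree with $\chi$ at the first $w'$ times, have frequencies $\xi^i$ at the times $m_i,m_i+1,\dots$, have frequencies $\eta$ at the last $w'$ times, and be trivial elsewhere. Then
\[
N^{-k}m_1\cdots m_s\,\hat f(\zeta)\to Q(t),
\]
where $Q$ is a homogeneous polynomial of degree $k$. The coefficient of $t_1^{j_1}\cdots t_s^{j_s}t_{s+1}^c$ is the value of a word, times a positive constant depending only on the exponents. The $i$-th letter of this word is $D_{\xi^i}$ if $j_i=0$, and $B_{j_i}(\xi^i)$ otherwise. If one of these letters does not exist, the coefficient is zero.

Suppose instead that one cluster $\xi^i=(a)$ is replaced by a fixed root of unity $\zeta_{m_i}=\lambda\ne1$. After multiplication by a further factor $m_i(1-\lambda)$, the limit is $\lim_{a\to\infty}(-2\pi\ii a)Q$.
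\end{prop}

\begin{proof}
Absorb $\chi$ into the kernel, and call the times with a prescribed nonzero frequency \emph{tested}. Fix a placement of the blocks of a pattern, and mark their times and the first $w'$ times. Permuting the $Z_m$ within an interval of untested times changes no tested $x_m$. We may therefore move the untested marked times to the ends of their intervals. Finitely many configurations result, and Lemma \ref{lem:limit} applies to each. A placement that misses $p$ tested times contributes $O(N^{-p})$ to $\hat f(\zeta)$.

A pattern with $k'$ free blocks has $O(N^{k'-q})$ placements in which $q$ blocks meet clusters, and always $p+q\ge s$. So $\V_{k-1}$ contributes nothing to the limit. For $f_h$, the equality $p+q=s$ means that each cluster either lies inside one window, or has width one and is missed.

There are asymptotically $(N(t_i-t_{i-1}))^c/c!$ ways to place $c$ windows between consecutive clusters, where $t_0=0$. Transposing the operators of Lemma \ref{lem:limit} gives the following rule for $Q$. Start with $\chi$. For $i=1,\dots,s$, multiply on the right by $\exp((t_i-t_{i-1})\one)$, and then apply
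\[
\omega\mapsto t_i\,\omega\cdot\theta e_{\xi^i}+\delta_{\xi^i}\omega,
\]
omitting the last term if $\xi^i$ has width greater than one. Finally multiply by $\exp((t_{s+1}-t_s)\one)\otimes e_\eta$ and apply $\Lambda$.

We move the exponentials to the right by using
\[
e^{t\one}p=\sum_{j\ge1}\frac{t^{j-1}}{(j-1)!}(\ad_\one^{j-1}p)\,e^{t\one},\qquad
\delta_ae^{t\one}=-\sum_{j\ge1}\frac{t^j}{j!}(\ad_\one^{j-1}\theta e_a)\,e^{t\one}.
\]
A cluster $(a)$ and a wider cluster $\xi$ then act, respectively, as
\[
D_a+\sum_{j\ge2}\frac{j-1}{j!}\,t^jB_j(a)\qquad\text{and}\qquad\sum_{j\ge1}\frac{t^j}{(j-1)!}B_j(\xi).
\]
This gives the stated coefficients. The last assertion follows in the same way from Lemma \ref{lem:limit}(ii).
\end{proof}

\subsection{Consequences of resonance}\label{sub:resonance}

\begin{prop}\label{prop:D}
If $f$ satisfies condition \textup{(c)}, then every word containing a letter $D_a$ has value zero.
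\end{prop}

\begin{proof}
Fix $\chi$, and let $\lambda$ be the inverse of the product of its roots of unity. Put
\[
R=\max\{d+1,\ (k+2)((k+1)w+1)\}.
\]
In Proposition \ref{prop:Q}, let $R$ of the clusters have width one and \emph{variable} frequencies $b_i$, and fix the other clusters arbitrarily. If $\lambda\ne1$, insert one more cluster carrying $\lambda$, at any place, and let $Q$ denote the corresponding limit. We first prove that $Q=0$ for \emph{generic} $b$, meaning for all integer vectors outside the zero set of some nonzero polynomial.

\emph{Rationality in $b$.} A word value is a sum of integrals of exponentials over simplices. The coefficients are rational in $b$, and the frequencies are integral affine forms in $b$. Integrating one variable at a time shows that the value is a rational function of generic $b$. The limit $a\to\infty$ preserves this property. So there are polynomials $Q_0\ne0$ and $Q_1$ with $Q=Q_1(b,t)/Q_0(b)$ whenever $Q_0(b)\ne0$. We take $Q_0$ divisible by every $b_i$.

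\emph{Resonant characters.} If more than $k$ clusters have width greater than one, then $Q=0$ by its degree, so assume otherwise. Call a time \emph{rigid} if it lies in such a cluster or among the last $w'$ times. There are at most $(k+1)w$ rigid times. Divide the variable clusters into groups of size at least $k+2$, with one group for each rigid time and one extra group.

For the group $G$ of a rigid time with frequency $a$ and limiting position $t$, put $c_G=-a/t$. For the extra group put $c_G=-\sum a_i/t_i$, summed over the fixed clusters $(a_i)$ of width one. The cluster carrying $\lambda$ is not included. Consider the equations
\begin{equation}\label{eq:groups}
\sum_{i\in G}b_i/t_i=c_G\qquad\text{for every group }G.
\end{equation}

Choose rational values for the nonvariable positions $t$, including $t_{s+1}$. Choose a positive integer $K$ such that all the numbers $K/t$ and $Kc_G$ are integers. For the variable clusters take $t_i=Kn_i/p_i$, with positive integers $n_i$ and distinct primes $p_i$. Such choices are dense in the cone $0<t_1<\dots<t_{s+1}$. The substitution $b_i=n_ib_i'$ turns \eqref{eq:groups} into $\sum_{i\in G}p_ib_i'=Kc_G$, which is solvable in integers. The integer solutions $b$ of \eqref{eq:groups} are therefore Zariski dense among its complex solutions.

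Take an integer solution with all $b_i\ne0$. Place the clusters of width one outside the rigid groups at $m_i=Nt_i$, restricting $N$ so that these are multiples of $w!$. By the Chinese remainder theorem, we can place the wider clusters and $n$ within $O(1)$ of their prescribed positions so that each rigid time is divisible by the primes of its group. If a rigid time $\mu$ has limiting position $t$, place the members of its group at $m_i=\mu t_i/t$. These are integers.

By \eqref{eq:groups} and the choice of $\lambda$, the resulting character is resonant. For large $N$ its support has more than $d$ elements. Hence $Q(b,t)=0$. By the two density statements, $Q_0Q_1$ vanishes at every complex solution $(b,t)$ of \eqref{eq:groups} with all $t_i\ne0$.

\emph{Comparison of degrees.} Fix $b$ with $Q_0(b)\ne0$, and fix the nonvariable positions. The equation for $G$ defines a hyperplane in the variables $1/t_i$. A polynomial in $(t_i)_{i\in G}$ that vanishes on it is therefore divisible, as a Laurent polynomial, by
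\[
\Big(\sum_{i\in G}b_i/t_i-c_G\Big)\prod_{i\in G}t_i.
\]
No $t_i$ divides this polynomial, so the divisibility also holds in the polynomial ring. Its degree is at least $|G|-1>k$. Since $Q_1$ has degree at most $k$ in $t$, applying this to one group after another gives $Q_1(b,\cdot)=0$. Thus $Q=0$ for generic $b$.

\emph{Commutators.} At a letter $D_a$, the value of a word has the form $\int\omega\,D_aH$, with $\omega$ and $H$ piecewise smooth. We may thus put $D[v]$ in that place for any smooth $v$, and adjacent letters of this kind compose as operators. Write $D_\infty=D[1]$. Inside any word,
\begin{equation}\label{eq:comm}
D_\infty=\lim_{b\to\infty}(-2\pi\ii b)D_b,\qquad[D_\infty,D_a]=D[e_a],\qquad2\pi\ii a\,D_a=[D_\infty,D_a]-D_\infty,
\end{equation}
where the first identity is the Riemann--Lebesgue lemma.

Let $\mathrm S(p,q)$ be the following statement: every word starting with $\chi$ that has $p$ variable letters $D_{b_i}$, and at least $q$ other letters $D_a$, has value zero for generic $b$. If $\lambda=1$, the vanishing of $Q$ gives $\mathrm S(R,1)$ directly. If $\lambda\ne1$, it gives the vanishing of words with $R$ variable letters and one $D_\infty$, and $\mathrm S(R,1)$ follows from the third identity in \eqref{eq:comm}.

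By the first and third identities, a letter $D_a$ is a limit of combinations that each contain a new variable letter. So $\mathrm S(p,q)$ implies $\mathrm S(p-1,q+1)$, and we obtain $\mathrm S(0,R+1)$.

Finally, assume $\mathrm S(0,q+1)$ with $q\ge1$. In a word with $q$ letters $D_a$, replace one of them by $D[v]$. The value vanishes for $v=e_a$ with $a\ne0$, by \eqref{eq:comm}. It vanishes for $v=2-e_1-e_{-1}$, since then $D[v]=2\pi\ii[D_1,D_{-1}]$. So it vanishes for $v=1$, and hence for every $v_a$. This proves $\mathrm S(0,q)$, and we descend to $\mathrm S(0,1)$.
\end{proof}

\subsection{Recovering the statistic}\label{sub:recover}
Let $\sJ$ be the ideal of $\sT$ generated by all commutators and by $\theta\sF_u$ for $u\ge2$. It is stable under each $\delta_a$, and $\sT/\sJ$ is the symmetric algebra of $\sF$. We view $\Sym^c\sF$ as the space of symmetric tensors, and put $\sS=\bigoplus_c\theta^{\otimes c}\Sym^c\sF$. For $(j,u)\ne(1,1)$, define a linear map
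\[
\Gamma:\Sym^{j-1}\sF\otimes\sF_u\to\sJ,\qquad\varphi^{\otimes(j-1)}\otimes y\mapsto\ad_{\theta\varphi}^{j-1}\theta y.
\]
Let $\sN_u$ be the sum of its images over $j$, and put $\sN=\sum_u\sN_u$ and $\sN_{>u}=\sum_{u'>u}\sN_{u'}$.

\begin{lem}\label{lem:algebra}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sT=\sS\oplus\sN\sT$, and $\sJ^r=\sN^r\sT$ for all $r\ge1$.
\item[(ii)] On $\Sym^{j-1}\sF\otimes\sF_u$, the map $\Gamma$ commutes with $\delta_a$ modulo $\sN_{>u}+\sJ^2$. The map $\theta^{\otimes c}$ commutes with $\delta_a$ modulo $\sJ$.
\item[(iii)] If $\mathsf M$ is stable under the $\delta_a$, then $1\otimes\mathsf M$ generates $\Sym^c\sF\otimes\mathsf M$ under the $\delta_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The space $\sS$ is spanned by the powers $p^c$ with $p=\theta\varphi$ and $\int\varphi=1$. For each such $p$ we have $\sG=\C p\oplus\bigoplus_u\theta\sF_u$. For $y\in\sF_u$,
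\[
p^c\,\theta y=\sum_i\binom ci(\ad_p^i\theta y)\,p^{c-i}.
\]
If $u\ge2$, this lies in $\sN\sT$. If $u=1$, the formula shows that all the products $p^i(\theta y)p^{c-i}$ are congruent modulo $\sN\sT$, and their average lies in $\sS$. So $\sS+\sN\sT$ is a right ideal containing $1$, and it equals $\sT$. Since $\sN\subseteq\sJ$ and $\sS\cap\sJ=0$, we get $\sJ=\sN\sT$. The formula for $\sJ^r$ follows because $\sJ$ is two-sided.

(ii) For $\varphi\in\sF$, the difference $\Theta=\delta_a\theta\varphi-\theta\delta_a\varphi$ lies in $\sum_{u\ge2}\theta\sF_u$. This proves the second statement. For $y\in\sF_u$, the difference $\delta_a\theta y-\theta\delta_ay$ has only components of width greater than $u$, and it contributes an error in $\sN_{>u}$.

The other errors replace one copy of $p=\theta\varphi$ by $\Theta$. They lie in $\sJ^2$ unless $u=1$ and that copy is the innermost one. In that case the error is $-\ad_p^{j-2}\ad_{\theta y}\Theta$. The operators $\ad$ commute on $\sJ/\sJ^2$, so we may symmetrize, and this error lies in $\sN_{>1}+\sJ^2$.

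(iii) Use induction on the number of nonconstant factors in a symmetric monomial. Applying $\delta_a$ turns one factor $1$ into $-e_a$, and the other terms have no additional nonconstant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
Let $f\in\V_k$ satisfy (c). Code statistics satisfy (c). By induction on $k$, it is therefore enough to subtract a code statistic from $f$ so that the remainder lies in $\V_{k-1}$.

A \emph{type} is a sequence $\tau=(j_1,u_1,\dots,j_r,u_r,c)$ with $(j_i,u_i)\ne(1,1)$ and $\sum j_i+c=k$. Its \emph{height} is $(r,\sum u_i)$, ordered lexicographically. There are finitely many types. Put
\[
\mathsf Y_\tau=\sA\otimes\bigotimes_{i=1}^r\big(\Sym^{j_i-1}\sF\otimes\sF_{u_i}\big)\otimes\big(\Sym^c\sF\otimes\sF^{\otimes w'}\big),
\]
regarded as a product of $r+2$ factors. Applying $\Gamma$ and $\theta^{\otimes c}$ and multiplying maps $\mathsf Y_\tau$ to the domain of $\Lambda$. By Lemma \ref{lem:algebra}(i), the images span this domain. Let $\Lambda_\tau$ be the pullback of $\Lambda$.

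Call $y_0\otimes\dots\otimes y_{r+1}$ \emph{basic} if $y_0=\chi$, $y_i=1\otimes e_{\xi^i}$ for $1\le i\le r$, and $y_{r+1}=1\otimes e_\eta$. The values of $\Lambda_\tau$ on basic tensors are the values of words without letters $D_a$.

\emph{Invariance.} Write $\bar y_i$ for the image of a basic factor. Let $X_0,\dots,X_{r+1}$ be monomials in the $\delta_a$, not all equal to $1$. Repeated use of $\omega\cdot\delta_a\bar y=\delta_a(\omega\bar y)-(\delta_a\omega)\bar y$ expresses $\prod_iX_i\bar y_i$ through derivatives of initial segments of the product. A derivative of the whole product is killed by $\Lambda$, because $D_ah=0$. The other terms are words containing a letter $D_a$. By Proposition \ref{prop:D}, we get $\Lambda(\prod_iX_i\bar y_i)=0$.

Suppose $\Lambda\ne0$, and take $\tau$ of maximal height with $\Lambda_\tau\ne0$. By Lemma \ref{lem:algebra}(i) and (ii), the image of $\bigotimes_iX_iy_i$ differs from $\prod_iX_i\bar y_i$ by terms of greater height. Hence $\Lambda_\tau(\bigotimes_iX_iy_i)=0$. By Lemma \ref{lem:algebra}(iii), $\Lambda_\tau$ is determined by its values on basic tensors, and it vanishes on the image of each $\delta_a$ in each factor.

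\emph{The invariant functionals.} Fix the arguments of $\Lambda_\tau$ in all factors but one. The resulting functional is integration against a piecewise smooth function $\kappa$, which we take symmetric in the variables of $\Sym$. In an outer factor, invariance gives $D_a\kappa=0$ for all $a$. Linear combinations of the $v_a$ take arbitrary values at distinct points of $(0,1)$, so $\kappa$ is piecewise constant.

In an inner factor, let $z_1,\dots,z_u$ be the variables of $\sF_u$. Invariance says that $D_a\kappa$ is a function independent of $z_1$ plus a function independent of $z_u$. Let $\varepsilon_l$ take the limit $z_l\to0$. It commutes with $D_a$ because $v_a(0)=0$. Then $(1-\varepsilon_1)(1-\varepsilon_u)\kappa$ represents the same functional and is killed by every $D_a$, so it is piecewise constant.

Piecewise constant functions form finite-dimensional spaces. Therefore $\Lambda_\tau$ is a sum of products of integrations against piecewise constant functions $\kappa_0,\dots,\kappa_{r+1}$.

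\emph{Lowering the height.} For one such product, let $f'$ be the sum \eqref{eq:code} built from the $\kappa_i$. It has weight $k$ and a kernel with the same $w$ and $w'$. Apply Proposition \ref{prop:Q} to $f'$. By independence of the $x_m$, its Fourier coefficient vanishes if there are more than $r$ clusters. If there are exactly $r$, it vanishes unless the $i$-th cluster has width at most $u_i$ for each $i$.

If all the widths equal $u_i$, only one placement of the windows contributes, and its expectation factors over the windows. The law of large numbers gives
\[
Q=C_\tau\,t_1^{j_1}\cdots t_r^{j_r}t_{r+1}^c\prod_i\int\kappa_iy_i,\qquad C_\tau>0.
\]
So, on basic tensors of height at least that of $\tau$, the functional of $f'$ vanishes outside type $\tau$. In type $\tau$ it is a fixed positive multiple of the chosen product.

We can therefore subtract a code statistic from $f$ so that the new functional vanishes on all basic tensors of the maximal height or greater. The remainder satisfies (c). By the invariance step, its functional is zero or has smaller maximal height. After finitely many repetitions we reach $\Lambda=0$.

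\emph{Lowering $k$.} In the classical case $\sG=\sF$, so $\Lambda=0$ gives $h=0$. The remainder then lies in $\Pat_{k-1}$, and the sums subtracted have the form stated in the theorem.

In the general case, consider the variables of one inner window. Put $\mathrm dG=G(z_2,\dots,z_w)-G(z_1,\dots,z_{w-1})$ and
\[
\Pi H=H+\mathrm d\sum_{i=1}^{w-1}\int H(z_i,\dots,z_{w-1},q_1,\dots,q_i)\,dq.
\]
Telescoping gives $\Pi\,\mathrm d=0$. Hence the transpose of $\Pi$ maps $\sF^{\otimes w}$ into $\sG$. With subscripts indicating the window, $\Lambda=0$ therefore implies $\Pi_1\cdots\Pi_kh=0$. It follows that $h=\sum_i\mathrm d_iG_i$ with each $G_i$ piecewise polynomial. Taking constant terms on each chamber, we may assume that each $G_i$ is piecewise constant.

The sum of $\mathrm d_iG_i$ over the positions of the $i$-th window telescopes. What remains are terms in which that window touches one of its neighbors, and these have one free block fewer. Thus $f_h\in\V_{k-1}$, which completes the induction.
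\end{proof}

\section{Classical patterns}\label{sec:classical}

For classical patterns, Theorem \ref{thm:code} leads to a basis. We begin with the polynomials used to write it.

\begin{definition}
Let $\beta_1(x,m)=x-\frac{m-1}2$. For $s\ge1$, let $\beta_{s+1}(x,m)$ be the polynomial determined by
\[
\beta_{s+1}(x-1,m)-\beta_{s+1}(x,m)=\beta_s(x,m),\qquad\sum_{x=0}^{m-1}\beta_{s+1}(x,m)=0.
\]
For a polynomial $P(y_1,\dots,y_r,m_1,\dots,m_r,n)$, define a statistic $\langle P\rangle_r$ as follows. Replace each monomial $y_1^{s_1}\cdots y_r^{s_r}$ by $\prod_{i=1}^r\beta_{s_i+1}(x_{m_i},m_i)$, and sum over $1\le m_1<\dots<m_r\le n$. Finally, put
\[
K_r=\prod_{i=1}^r(1+y_i)-\prod_{i=1}^ry_i.
\]
\end{definition}

\begin{thm}\label{thm:basis}
A statistic in $\Pat_k$ that is homomesic for infinitely many $n$ is homomesic for all $n$. The homomesic elements of $\Pat_k$ are exactly the statistics
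\[
R_0(n)+\sum_{r\ge1}\langle K_rR_r\rangle_r,\qquad\deg R_0\le k,\quad\deg R_r\le k-3r+1\ \ (r\ge1).
\]
The polynomials $R_r$ are unique, and the orbit average is $R_0(n)$. The dimension of this space is the coefficient of $q^k$ in
\[
\frac{1-q+q^2}{(1-q)(1-2q+q^2-q^3)}.
\]
\end{thm}

\begin{thm}\label{thm:onelength}
Let $k\ge1$. The combination of classical patterns $\sum_{\pi\in S_k}c_\pi\,\pi$ is homomesic if and only if there are functions $\alpha_i$ with $c_\pi=\sum_{i=1}^k\alpha_i(L(\pi)_i)$. The total number of occurrences of a set of patterns in $S_k$ is homomesic if and only if the set is
\[
\{\pi\in S_k:L(\pi)_i\in A\}
\]
for some $i$ and some $A\subseteq\{0,\dots,k-i\}$. Its average is then $\frac{|A|}{k+1-i}\binom nk$.
\end{thm}

\begin{example}
The three homomesic pairs of classical patterns in \cite{ELMSW} are the cases $k=3$, $i=1$ and $|A|=1$. The first homomesy with $r=2$ is $\langle1+y_1+y_2\rangle_2\in\Pat_5$. It couples code entries at all distances, and by the uniqueness in Theorem \ref{thm:basis} it is not a combination of the homomesies in Theorem \ref{thm:onelength}.
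\end{example}

\subsection{Patterns of mixed lengths}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $f\in\Pat_k$, and let $\zeta$ be supported on the first $\ell$ times. By exchangeability, the contribution of an occurrence to $\hat f(\zeta)$ depends on its times after $\ell$ only through their number. So $\hat f(\zeta)$ is a polynomial in $n$ for $n\ge\ell$. With Lemma \ref{lem:fourier}, this proves the first assertion.

By \eqref{eq:window}, the window functions of width one and degree at most $c$ at time $m$ span the polynomials in $(x_m,m)$ of degree at most $c$. An empty last window contributes $\binom nc$. The polynomial $\beta_s$ has total degree $s$, and its coefficient of $x^s$ is nonzero. We may therefore expand each window function in $1,\beta_1,\beta_2,\dots$, with coefficients polynomial in $m$. A factor depending only on $m$ can be summed out, which removes a window and raises the degree by at most one.

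Hence the sums in the last assertion of Theorem \ref{thm:code} span exactly the statistics
\begin{equation}\label{eq:poly}
f=\sum_{r\ge0}\langle P_r\rangle_r,\qquad2r+\deg P_r\le k.
\end{equation}
All of these lie in $\Pat_k$, and every homomesic element of $\Pat_k$ is among them.

Since $\beta_s$ has mean zero, $\beta_{s+1}(-1,m)=\beta_{s+1}(m-1,m)$. Induction on $s$ now gives
\[
\frac1m\sum_{x<m}\beta_s(x,m)\mu^x=(\mu-1)^{-s}\qquad(\mu^m=1,\ \mu\ne1).
\]
So if $\zeta$ has support $m_1<\dots<m_r$ and $y_i=1/(\zeta_{m_i}-1)$, then
\[
\hat f(\zeta)=y_1\cdots y_r\,P_r(y,m,n).
\]
Resonance is the equation $K_r(y)=0$. For fixed roots of unity, the $m_i$ may be any increasing multiples of their orders, and $n$ may be any integer with $n\ge m_r$. These points $(m,n)$ are Zariski dense, so $f$ determines the $P_r$.

We have $K_1=1$. For $r\ge2$, the polynomial $K_r$ is linear in $y_r$ with coprime coefficients, so it is irreducible. Tuples of roots of unity with product $1$ give a Zariski dense subset of its zero set. Thus $f$ is homomesic if and only if $K_r$ divides $P_r$ for every $r\ge1$.

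Since $\deg K_r=r-1$, this gives the stated form. Counting monomials in $2r+1$ variables gives the generating function
\[
\frac1{(1-q)^2}\Big(1+\sum_{r\ge1}\frac{q^{3r-1}}{(1-q)^{2r}}\Big),
\]
which equals the one stated.
\end{proof}

\subsection{Patterns of one length}

\begin{proof}[Proof of Theorem \ref{thm:onelength}]
The patterns $\pi\in S_k$ with $L(\pi)_i=a$ have
\[
\sum_m\binom{x_m}a\binom{m-1-x_m}{k-i-a}\binom{n-m}{i-1}
\]
occurrences in total. Each term depends on one code entry, so this statistic is homomesic. This proves sufficiency, and the stated average is the global average.

Conversely, let $f=\sum c_\pi\pi$ be homomesic. Expanding \eqref{eq:poly} in powers of the code entries, and summing out as before, gives
\[
f=\sum_r\sum_{m_1<\dots<m_r}p_r(x_{m_1},\dots,x_{m_r},m_1,\dots,m_r,n),
\]
where the polynomial $p_r$ is divisible by each of its first $r$ variables. We show that $p_r=0$ for $r\ge2$. Since all the patterns have length $k$,
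\begin{equation}\label{eq:delete}
\sum_{i=1}^nf(\sigma\text{ with its $i$-th entry deleted})=(n-k)f(\sigma).
\end{equation}

Let $\sigma$ have code entries $a_1,\dots,a_r>0$ at times $m_1<\dots<m_r$, and zero elsewhere. Then $f(\sigma)$ is the polynomial $F(a,m,n)=\sum_{I\subseteq[r]}p_{|I|}(a_I,m_I,n)$. At $a_l=0$, this polynomial does not depend on $m_l$.

Put $\nu=a_2-(m_2-m_1-1)$. Assume $a_1<m_1$ and $a_l<m_l-m_{l-1}$ for $l\ge3$, and consider the two regions $\nu<0$ and $0<\nu<a_1$. In both, the earlier entries below the entry at time $m_l$ are the $a_l$ most recent entries with code zero. Each deletion therefore gives a shift or a specialization of $F$. Both regions are Zariski dense, so each turns \eqref{eq:delete} into a polynomial identity.

The two identities differ only in the deletions of entries with code zero between times $m_1-a_1$ and $m_2$. Let $U$ lower $a_1$ and $m_1$ by one, let $V$ lower $a_2$ by one, and let $Y$ lower $m_2,\dots,m_r,n$ by one. In the two regions these deletions contribute
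\[
(a_1U-\nu+a_2V)YF\qquad\text{and}\qquad\big((a_1-\nu)U+\nu UV+(a_2-\nu)V\big)YF.
\]
Subtracting gives $(1-U)(1-V)F=0$. So $(1-V)F$ takes the same value at $(a_1,m_1)$ as at $(0,m_1-a_1)$, and hence it does not depend on $a_1$. Therefore no monomial of $F$ contains both $a_1$ and $a_2$, and $p_r=0$.

Thus $f$ is a sum of functions of single code entries. Evaluating on $S_k$, where $f(\pi)=c_\pi$, proves the first statement. If two of the real functions $\alpha_i$ are nonconstant, their sum takes at least three values. So an indicator function of this form depends on at most one code entry, which proves the second statement.
\end{proof}

\section{A finite test for vincular patterns}\label{sec:test}

Theorem \ref{thm:code} reduces the vincular case to code statistics. We now sort their Fourier coefficients into finitely many families.

Let $f$ be a code statistic, and let $w\ge1$ now bound the total width of the windows in each of its sums. Choose $n_0\ge3w(w+1)$ so that the part of $f$ in $\V_{-1}$ vanishes for $n\ge n_0$. For such $n$, only characters with support of size at most $w$ can have nonzero coefficients.

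\begin{definition}
For such a character, list $0$, the support and $n+1$ in increasing order. Cut the list into \textbf{runs} wherever two neighbors differ by more than $3w$. There are at least two runs. Let $m_1,\dots,m_s$ be the first members of the runs that do not contain $0$. Put $M=(3w(w+1))!$. Call a root of unity \textbf{small} if its $M$-th power is $1$, and \textbf{large} otherwise.

The \textbf{class} of the character records the differences within each run, the residues of the $m_i$ modulo $M$, the places of the large roots, and the values of the small roots. Let $\lambda$ be the product of the small roots. A class with nonempty support is \textbf{admissible} in either of the following cases.
\begin{itemize}
\item There is no large root, and $\lambda=1$.
\item Large roots occur in at least two runs, and the order of $\lambda$ divides the least common multiple of the numbers $\gcd(m,M)$ with $\zeta_m$ large.
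\end{itemize}
\end{definition}

There are finitely many classes. We treat the large roots and $m_1,\dots,m_s$ as the variables of a class.

\begin{thm}\label{thm:test}
On each class, the coefficient $\hat f(\zeta)$ of a code statistic is a rational function of the variables, computable from \eqref{eq:partial} below. A statistic in $\V$ is homomesic for all large $n$ if and only if it is a code statistic and, for every admissible class, this function vanishes identically on $\prod_m\zeta_m=1$. In that case it is homomesic for all $n\ge n_0$.

For rational combinations of vincular patterns, homomesy for all $n$ and homomesy for all large $n$ are both decidable.
\end{thm}

\subsection{Linear combinations}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The order of a large root $\zeta_m$ is divisible by a prime power that does not divide $M$. This prime power exceeds the diameter of the run, so it divides $m$ and no other member of the run. Consequently, a product of roots at distinct times of one run is large as soon as one factor is large. Also, the run containing $0$ has no large root.

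\emph{Rationality.} For a window $W=\{m+1,\dots,m+u\}$, the pairs $(\pi,g)$ in \eqref{eq:window} are uniformly distributed. Let $\omega_l$ be the product of the $\zeta_i$ over the $u-l$ largest entries of $W$. For the function $\phi$ in \eqref{eq:window},
\begin{equation}\label{eq:partial}
\E\Big[\phi(W)\prod_{i\in W}\zeta_i^{x_i}\Big]=\frac{\zeta^\pi}{(m+1)\cdots(m+u)}\,[q^m]\prod_{l=0}^u\frac{(\omega_lq)^{c_l}}{(1-\omega_lq)^{c_l+1}},
\end{equation}
where the monomial $\zeta^\pi$ accounts for the comparisons inside $W$. By the first paragraph, the class determines which $\omega_l$ coincide. Partial fractions and the relations $\zeta_{m+i}^m=\zeta_{m+i}^{-i}$ then make \eqref{eq:partial} a rational function of the variables. If $W$ misses the support, it is a polynomial in $m$.

Expectations factor over disjoint windows. The windows that meet the span of a run, and the outer windows, have finitely many placements relative to the runs. The other windows lie in the long gaps, which have room for all of them. Summing over their placements gives polynomials in $m_1,\dots,m_s$. This proves the first assertion.

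\emph{Resonant characters in a class.} A resonant character with large roots has them in at least two runs, by the first paragraph. Their product is $\lambda^{-1}$, so the order of $\lambda$ divides both $M$ and the least common multiple of their times. Hence resonant characters lie only in admissible classes.

Conversely, we show that the resonant characters of an admissible class are Zariski dense in $\{\prod_m\zeta_m=1\}$, even if $n$ is required to be large. This is clear if there is no large root. Otherwise, admissibility lets us choose, at the places of the large roots, roots of order dividing $\gcd(m,M)$ with product $\lambda^{-1}$. Choose a spanning tree on these places in which each edge joins two different runs.

Give each edge its own prime $p>M$ and a nontrivial $p$-th root of unity. Multiply the root at one end by it, and the root at the other end by its inverse. The resulting tuples are large and have product $\lambda^{-1}$. As the choices vary, they are Zariski dense among all tuples with that product. For each tuple, the Chinese remainder theorem gives arithmetic progressions for $m_1,\dots,m_s$ on which it defines a character of the class. This proves the density. The criterion now follows from Lemma \ref{lem:fourier} and Theorem \ref{thm:code}.

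\emph{The algorithm.} Given a rational $f\in\V_k$, compute a kernel $h$ as in Subsection \ref{sub:leading}. Suppose that $f$ is a code statistic. By the proof of Theorem \ref{thm:code}, $h$ is then a combination of functions $\mathrm d_iG$ with $G$ piecewise constant, and of kernels of sums \eqref{eq:code} of weight $k$ whose windows are no wider than those of $h$. This is a finite linear system over $\mathbb Q$.

If the system has no solution, then $f$ is not a code statistic. Otherwise, subtracting the sums and telescoping leaves an explicit element of $\V_{k-1}$, which is a code statistic exactly when $f$ is. Repeating this either rejects $f$ or writes it as a code statistic. We then check the finitely many identities, and check each $n<n_0$ directly.
\end{proof}

\subsection{Single patterns}
We end with the case of one pattern, for which the known homomesies turn out to be the only ones.

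\begin{prop}
An unanchored vincular pattern is homomesic if and only if it has length at most two, has the form $ab\text{-}c$, or is one of the dash-free patterns $123$ and $321$.
\end{prop}

\begin{proof}
Patterns of length at most one give constants. The other listed patterns are homomesic by \cite[Theorem 4.7]{ELMSW}, which includes ascents, descents, inversions, noninversions, double ascents, double descents and the six patterns $ab\text{-}c$.

A pattern of length $k\ge4$ is the indicator of one permutation on $S_k$, where there is more than one orbit. The classical patterns of length three are excluded by Theorem \ref{thm:onelength}.

Write each remaining pattern in time order as $(a,b,c)$, so that $a$ and $b$ must be adjacent. Put $\epsilon=-1$ if $a<b$, and $\epsilon=1$ otherwise. On $S_4$, condition on an occurrence at the times $\{1,2,3\}$, $\{1,2,4\}$ or $\{2,3,4\}$. The resonant character $(-1)^{x_2+x_4}$ then has mean
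\[
0,\qquad(-1)^{c-1}\epsilon\,(1-c/2),\qquad(-1)^{c-1}(1-|a-c|/2),
\]
respectively. For a dash-free pattern only the first and third placements occur, and their sum is nonzero unless the pattern is monotone. With a dash before $c$ all three occur, and their sum is nonzero unless $(a,b,c)$ is $(2,3,1)$ or $(2,1,3)$.

Complementation exchanges these last two patterns and conjugates the rotation to its inverse, so it suffices to treat $(2,3,1)$. Use $(-1)^{x_2+x_6}$ on $S_6$. Only the times $\{1,2,6\}$ and $\{2,3,6\}$ contribute. Let $z$ be the smallest of three uniform variables. The two conditional means are
\[
-\E(1-2z)^3=-\tfrac3{10}\qquad\text{and}\qquad\tfrac13\E\big[(1-2z)^2(1+2z)\big]=\tfrac16.
\]
Their sum is nonzero, so these two patterns are not homomesic either.
\end{proof}

\end{document}
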